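# A short proof that bridgeless cubic graphs have superlinearly, and in fact exponentially, many perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esperet, Kardoš and Král' proved that the number of perfect matchings of a bridgeless cubic graph is superlinear in its order. We give a short proof, which also yields the exponential bound conjectured by Lovász and Plummer. The only result from matching theory that we use is Edmonds' description of the perfect matching polytope.

## 1. Introduction

Graphs may have parallel edges. Let $N(G)$ denote the number of perfect matchings of $G$.

**Theorem 1.** *Every bridgeless cubic graph $G$ on $n$ vertices satisfies $N(G)\ge e^{cn}$, where $c=10^{-9}$.*

Since $e^{cn}\ge c^2n^2/2\ge \alpha n-\alpha^2/(2c^2)$, this gives the main theorem of [7], with an explicit $\beta$.

**Corollary 2.** *For every $\alpha>0$ there is $\beta>0$ such that every bridgeless cubic graph on $n$ vertices has at least $\alpha n-\beta$ perfect matchings.*

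### Previous results

Exponential bounds were proved by Voorhoeve [11] for bipartite cubic graphs and by Chudnovsky and Seymour [4] for planar bridgeless cubic graphs. I know of two earlier proofs of Corollary 2.

* Esperet, Kardoš and Král' [7] use five interlocking series of lemmas, the brick and brace decomposition, an analysis of cyclic 4-edge-cuts, and both [4] and [11].
* Esperet, Kardoš, King, Král' and Norine [6] proved $N(G)\ge 2^{n/3656}$, which is the best general bound I know. They study local structures called burls and run an induction that balances matchings against weighted families of burls.

Barvinok [2] gave a short geometric proof of an exponential bound when every cut with at least two vertices on each side has at least four edges. He expressed the hope that his method could be sharpened to give a simpler proof of the general case. Recent polyhedral arguments give exponential bounds for $k$-regular graphs whose odd cuts have at least $k$ edges, for $k\ge4$ in [1] and for $k\ge 8$ in [9]. The obstacle for $k=3$ is that 3-edge-cuts can confine the point $(\frac13,\dots,\frac13)$ to a two-dimensional face of the perfect matching polytope (see the introduction of [9]).

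### What is new

The contribution is the proof, which carries out Barvinok's suggestion. The statement of Theorem 1 is not new, and its constant is much weaker than that of [6].

Give the edges independent Gaussian weights. It suffices to show that the heaviest perfect matching has expected weight $\Omega(n)$. We decompose $G$ along 3-edge-cuts and move away from $(\frac13,\dots,\frac13)$ in two ways.

* Pieces other than $K_4$ supply a subspace of feasible directions (Section 4).
* Any four nested $K_4$ pieces supply one local feasible direction, by a parity pigeonhole (Section 5). This is the step that overcomes the obstacle above.

A count in a tree shows that there are linearly many directions in total (Section 6). We need no splitting off, no bricks or burls, no analysis of 4-edge-cuts and no earlier counting theorem.

Counting by a random linear objective is taken from [2, 3]. Decompositions along small cuts are used in [4, 6], and a laminar rank count is used in [1]. Chains of $K_4$ pieces, and the three paths through them, appear in [6], where chains of ten pieces are shown to be burls. Lemma 5 is a variant of Barvinok's estimate. Its proof here uses Stein's identity [10] and the divergence of a projection, as in [8].

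## 2. The perfect matching polytope

Let $G=(V,E)$. For $S\subseteq V$, write $\bar S=V\setminus S$, and let $\delta(S)$ be the set of edges between $S$ and $\bar S$. This cut is *odd* if $|S|$ is odd. For $F\subseteq E$ and $x\in\mathbb R^E$, let $\chi^F$ be the indicator vector of $F$ and let $x(F)=\sum_{e\in F}x_e$. Let $P(G)$ be the convex hull of the vectors $\chi^M$ over all perfect matchings $M$.

**Edmonds' theorem [5].** *A vector $x\in\mathbb R^E$ lies in $P(G)$ if and only if $x\ge0$, $x(\delta(v))=1$ for every vertex $v$, and $x(C)\ge1$ for every odd cut $C$.*

Now let $G$ be bridgeless and cubic, and hence loopless. Since $|\delta(S)|\equiv|S|\pmod 2$, every odd cut has either three edges or at least five. Therefore
$$u:=(\tfrac13,\dots,\tfrac13)\in P(G).$$
In particular, every edge lies in a perfect matching, and $N(G)\ge3$.

Call $S$ a *3-set* if $|\delta(S)|=3$. Every 3-set has odd size. Let $G/S$ be obtained by deleting the edges inside $S$ and identifying $S$ to one vertex. If $S$ is a 3-set, then $G/S$ is again bridgeless and cubic. The following lemma is standard.

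**Lemma 3 (gluing).** *Let $S$ be a 3-set in a bridgeless cubic graph $G$.*

*(a) If the restrictions of $x\in\mathbb R^E$ lie in $P(G/S)$ and $P(G/\bar S)$, then $x\in P(G)$.*

*(b) Every point of $P(G/S)$ extends to a point of $P(G)$.*

*Proof.* (a) Take random perfect matchings of $G/S$ and $G/\bar S$ with edge probabilities given by $x$. Each contains exactly one edge of $\delta(S)$. Choose $e\in\delta(S)$ with probability $x_e$, and sample both matchings conditioned on containing $e$. Their union is a perfect matching of $G$ with edge probabilities $x$.

(b) Every edge of $\delta(S)$ lies in a perfect matching of $G/\bar S$. So every perfect matching of $G/S$ extends to one of $G$. Take convex combinations. ∎

Since $N$ is multiplicative over components and $N\ge3$, it suffices to prove Theorem 1 for **connected $G$ with $n\ge30$**. Fix such a graph.

## 3. Two Gaussian estimates

Let $\theta\in\mathbb R^E$ have independent standard normal coordinates, and put
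$$\omega=\mathbb E\max_M\theta(M)=\mathbb E\max_{x\in P(G)}\langle\theta,x-u\rangle\ge0,$$
where $M$ ranges over the perfect matchings. The two expressions agree because $\mathbb E\langle\theta,u\rangle=0$.

**Lemma 4.** $N(G)\ge e^{\omega^2/n}$.

*Proof.* Each $\theta(M)$ is normal with mean $0$ and variance $n/2$. For $\lambda\ge0$, Jensen's inequality gives
$$e^{\lambda\omega}\le\sum_M\mathbb E\,e^{\lambda\theta(M)}=N(G)\,e^{\lambda^2n/4}.$$
Take $\lambda=2\omega/n$. ∎

**Lemma 5.** *Let $K\subseteq\mathbb R^E$ be a linear subspace of dimension $d$, and let $Q=K\cap[-1,1]^E$. Then $\mathbb E\max_{y\in Q}\langle\theta,y\rangle\ge d/2$.*

*Proof.* Let $p=p(\theta)$ be the point of $Q$ nearest to $\theta$ in the Euclidean norm. As $Q$ is compact and convex, the map $p$ is bounded and 1-Lipschitz. Since $0\in Q$, we have $\langle\theta-p,0-p\rangle\le0$, that is, $\|p\|^2\le\langle\theta,p\rangle$.

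Let $J=\{e:|p_e|=1\}$, and consider the affine space
$$F=\{y\in K: y_e=p_e\text{ for all }e\in J\}.$$
The set $Q$ contains a neighbourhood of $p$ in $F$. Hence $p(\theta)=\pi_F(\theta)$, where $\pi_F$ is the orthogonal projection onto $F$.

Only finitely many spaces $F$ can occur, and two distinct affine maps agree only on a null set. So for almost every $\theta$, continuity forces $p=\pi_F$ on a neighbourhood of $\theta$. At such a point,
$$\sum_e\frac{\partial p_e}{\partial\theta_e}=\dim F\ge d-|J|\ge d-\|p\|^2\ge d-\langle\theta,p\rangle .$$
Integration by parts against the normal density gives $\mathbb E[\partial p_e/\partial\theta_e]=\mathbb E[\theta_ep_e]$. Taking expectations, we obtain $\mathbb E\langle\theta,p\rangle\ge d-\mathbb E\langle\theta,p\rangle$. Since $p\in Q$, the lemma follows. ∎

## 4. Pieces other than $K_4$

Fix a vertex $r$. Let $\mathcal L$ be a maximal family of 3-sets contained in $V\setminus\{r\}$ such that any two members are nested or disjoint. Ordered by inclusion, $\mathcal L$ is a rooted tree. Its root is $V\setminus\{r\}$ and its leaves are the $n-1$ singletons. Call the members that are not singletons *nodes*.

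A node $S$ is partitioned by its children. All these sets have odd size, so the number $k_S$ of children is odd and at least $3$. The *piece* $G_S$ is obtained from $G$ by contracting $\bar S$ and each child of $S$. It is a connected bridgeless cubic graph on $k_S+1$ vertices. Call $S$ *good* if $G_S=K_4$, and *bad* otherwise.

Every 3-edge-cut of $G_S$ has a single vertex on one side. Otherwise the side avoiding $\bar S$ would give a union of children that could be added to $\mathcal L$.

Define
$$K=\{y\in\mathbb R^E:\ y(\delta(S))=0\text{ for all }S\in\mathcal L\},\qquad d=\dim K .$$

**Proposition 6.** $\omega\ge d/15$.

*Proof.* Let $y\in K\cap[-1,1]^E$ and $x=u+\frac2{15}y$. All coordinates of $x$ are at least $\frac15$. In each piece, $x$ sums to $1$ at every vertex, and every other odd cut has at least five edges. By Edmonds' theorem, the restriction of $x$ to each piece $G_S$ lies in $P(G_S)$.

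Gluing the pieces one at a time by Lemma 3(a) gives $x\in P(G)$. Lemma 5 now yields $\omega\ge\frac2{15}\cdot\frac d2$. ∎

**Lemma 7.** *There are at most $d$ bad nodes, and $\sum_S(k_S-3)\le 2d$, where the sum is over all nodes.*

*Proof.* Let $\nu$ be the number of nodes, and let $b$ be the number of bad nodes with three children.

The piece of such a bad node $S$ is a 4-cycle with two opposite edges doubled, so it is bipartite. In a bipartite graph, the sums of $y(\delta(v))$ over the two colour classes are equal. Hence the equation $y(\delta(S))=0$ follows from the equations of the children of $S$. Working up the tree, we may omit all $b$ of these equations. Thus $K$ is defined by $n-1+\nu-b$ equations in $3n/2$ variables.

The tree has $n-1$ leaves, so $\sum_S(k_S-1)=n-2$. Therefore
$$d\ge \frac n2+1-\nu+b=2+b+\sum_S\frac{k_S-3}2 .$$
Every bad node not counted by $b$ has $k_S\ge5$, and both claims follow. ∎

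If every 3-edge-cut of $G$ has a single vertex on one side, then $\nu=1$ and $d\ge n/2$, and we already have $N(G)\ge e^{n/900}$. In general we must also use the good nodes.

## 5. Four nested $K_4$ pieces

A *chain* is a sequence $S_0\subset S_1\subset\dots\subset S_4$ in $\mathcal L$ such that, for $1\le i\le 4$, the set $S_i$ is a good node and $S_{i-1}$ is one of its children. Its *body* is $S_4\setminus S_0$.

**Lemma 8.** *For every chain there is a vector $z\in\mathbb R^E$, supported on edges with both ends in the body, such that $u+z\in P(G)$ and $\|z\|\ge\frac23$.*

*Proof.* Form a graph $H$ from $G$ as follows. Contract $S_0$ to a vertex $s$ of *level* $0$, and $\bar S_4$ to a vertex $t$ of level $5$. For $1\le i\le4$, contract the two children of $S_i$ other than $S_{i-1}$ to vertices $a_i$ and $b_i$ of level $i$.

Since $G_{S_i}=K_4$, there is one edge $a_ib_i$, which we call a *rung*. Moreover, each of $a_i,b_i$ has exactly one edge to a lower level and one to a higher level. So the edges other than the rungs form three internally disjoint $s$–$t$ paths. These paths cover all vertices of $H$, and the level increases along each of them.

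For $0\le i\le4$, record for each of the three paths the parity of its number of internal vertices of level at most $i$. The three numbers sum to $2i$, so only four parity patterns are possible. Hence two of the five indices, say $i<j$, have the same pattern.

Let $W$ be the set of vertices of levels $i+1,\dots,j$. Each path meets $W$ in an even number of consecutive vertices. So $H[W]$ has a perfect matching $A$ consisting of path edges. It also has a perfect matching $R$ consisting of rungs. Path edges join different levels, so $|A|=|R|=j-i\ge2$.

Delete the edges of $R$ from $H$ and double those of $A$. The resulting graph is cubic. It is bridgeless, because the three paths still form a spanning 2-edge-connected subgraph. So the all-$\frac13$ vector lies in its perfect matching polytope. Merging the doubled edges again shows that
$$x=\tfrac13\left(\mathbf 1+\chi^A-\chi^R\right)\in P(H).$$

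Now undo the contractions. At the vertices of levels $1,\dots,4$, extend $x$ by Lemma 3(b). All edges at $s$ and $t$ have value $\frac13$, so Lemma 3(a) lets us extend $x$ by $\frac13$ on all edges inside $S_0$ and inside $\bar S_4$. We obtain $x\in P(G)$. The vector $z=x-u$ is supported inside the body, and it equals $\pm\frac13$ on the at least four edges of $A\cup R$. ∎

Let $g$ be the maximum number of chains with pairwise disjoint bodies.

**Proposition 9.** $\omega\ge g/10$.

*Proof.* Lemma 8 gives vectors $z_1,\dots,z_g$ with disjoint supports. Since $u+z_i\in P(G)$, all coordinates of $z_i$ are at least $-\frac13$. For the same reason, $z_i(\delta(v))=0$ for every vertex $v$, and $z_i(C)\ge0$ for every 3-edge-cut $C$. Given $\theta$, put
$$x=u+\frac25\sum_{i:\ \langle\theta,z_i\rangle>0}z_i .$$
Then $x$ sums to $1$ at every vertex and to at least $1$ on every 3-edge-cut. All its coordinates are at least $\frac13-\frac2{15}=\frac15$, so it also sums to at least $1$ on every other odd cut. By Edmonds' theorem, $x\in P(G)$. Hence
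$$\omega\ge\frac25\sum_{i=1}^g\mathbb E\max\{\langle\theta,z_i\rangle,0\}=\frac25\sum_{i=1}^g\frac{\|z_i\|}{\sqrt{2\pi}}\ge\frac{4g}{15\sqrt{2\pi}}\ge\frac g{10}.\qquad∎$$

## 6. Counting in the tree

**Lemma 10.** $n\le1000\,(d+g)$.

*Proof.* Put $h=d+g$. Call a member of $\mathcal L$ *large* if it has more than $27$ vertices, and *small* otherwise. The large members are nodes, and they form a subtree $T$ containing the root. The small children of large nodes partition $V\setminus\{r\}$.

*The tree $T$ has at most $h$ leaves.* Start at a leaf of $T$ and repeatedly pass to a largest child in $\mathcal L$. As long as the nodes met are good, the first four sets have more than $27$, $9$, $3$ and $1$ vertices respectively, so they are nodes. Thus every leaf of $T$ contains a bad node (possibly itself) or a chain. The leaves of $T$ are disjoint sets, so by Lemma 7 there are at most $d+g$ of them. In particular, $h\ge1$.

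*The tree $T$ has at most $16h$ nodes.* Call a large node *plain* if it is good and has exactly one large child. Every other large node is bad, or is a leaf of $T$, or has at least two children in $T$. There are at most $h$ nodes of each of these three kinds.

The plain nodes form disjoint maximal descending paths. Each path ends immediately above a different non-plain node of $T$, so there are at most $3h$ paths. Cut each path into blocks of four consecutive nodes, leaving at most three nodes over.

A block, together with the large child of its lowest node, is a chain. Its body is the union of the small children of the nodes in the block. These bodies are pairwise disjoint, so there are at most $g$ blocks. Hence
$$|T|\le3h+3\cdot3h+4g\le16h .$$

Finally, by Lemma 7, the number of small children of large nodes is
$$1+\sum_{S\in T}(k_S-1)\le1+2|T|+2d\le35h .$$
Each has at most $27$ vertices, so $n\le1+945h\le1000h$. ∎

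**Proof of Theorem 1.** By Lemma 10 and Propositions 6 and 9,
$$n\le1000\,(15\,\omega+10\,\omega)=25000\,\omega .$$
Lemma 4 gives $\ln N(G)\ge\omega^2/n\ge n/25000^2\ge10^{-9}n$. ∎

## References

1. A. Abdi, G. Cornuéjols, D. Dadush and M. Dalirrooyfard, Lower bounds for cube-ideal set-systems, *Proc. London Math. Soc.* (2026), doi:10.1112/plms.70199.
2. A. Barvinok, A bound for the number of vertices of a polytope with applications, *Combinatorica* 33 (2013), 1–10; arXiv:1108.2871.
3. A. Barvinok and A. Samorodnitsky, Random weighting, asymptotic counting, and inverse isoperimetry, *Israel J. Math.* 158 (2007), 159–191.
4. M. Chudnovsky and P. Seymour, Perfect matchings in planar cubic graphs, *Combinatorica* 32 (2012), 403–424.
5. J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, *J. Res. Nat. Bur. Standards* 69B (1965), 125–130.
6. L. Esperet, F. Kardoš, A. D. King, D. Král' and S. Norine, Exponentially many perfect matchings in cubic graphs, *Adv. Math.* 227 (2011), 1646–1664; revised version arXiv:1012.2878.
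7. L. Esperet, F. Kardoš and D. Král', A superlinear bound on the number of perfect matchings in cubic bridgeless graphs, *European J. Combin.* 33 (2012), 767–798; arXiv:1002.4739.
8. M. Meyer and M. Woodroofe, On the degrees of freedom in shape-restricted regression, *Ann. Statist.* 28 (2000), 1083–1104.
9. OpenAI, Entropy and face dimension of the perfect-matching polytope, preprint, September 2026, github.com/openai/math.
10. C. Stein, Estimation of the mean of a multivariate normal distribution, *Ann. Statist.* 9 (1981), 1135–1151.
11. M. Voorhoeve, A lower bound for the permanents of certain (0,1)-matrices, *Indag. Math.* 41 (1979), 83–86.
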